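\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Se}{\mathcal{S}}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\perf}{\operatorname{perf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

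\begin{document}
\title[The range of the recursion for chain polynomials]{On the range of the helix recursion for chain type polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polishchuk and Varolgunes showed that a recursion of directed $A_\infty$-categories, applied with certain lengths, takes matrix factorizations of a chain polynomial to those of a longer chain. We prove a converse in any number of variables. Past an explicit threshold, the output is fractional Calabi--Yau only for their lengths, for the lengths giving Thom--Sebastiani sums, and possibly in a set of residue classes whose size is bounded independently of the last exponent. This set is empty for all chains in two variables and for infinitely many chains in each dimension. The main tool is an obstruction which applies to arbitrary full exceptional collections in indecomposable fractional Calabi--Yau categories.
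\end{abstract}
\maketitle

\section{Introduction}

To a tuple $a=(a_1,\ldots,a_n)\in\Z_{>1}^n$, $n\ge 1$, one associates the {\it chain polynomial}
$$p_a=x_1^{a_1}x_2+\ldots+x_{n-1}^{a_{n-1}}x_n+x_n^{a_n}.$$
Chains and loops are the building blocks of invertible polynomials. For an invertible polynomial $w$, let $\MF(w)$ be the dg-category of its maximally graded matrix factorizations over $\C$. This category is {\it fractional Calabi--Yau}: a positive power of its Serre functor is a shift (see \cite{FK}). It is the B-side of homological Berglund--H\"ubsch mirror symmetry (see \cite{FU}, \cite{HS}), and the B-side is the only one we consider.

Set $d_0=m_0=1$, $d_i=a_1\cdots a_i$ and $m_i=d_i-m_{i-1}$. We abbreviate
$$d=d_n,\qquad m=m_n,\qquad m'=m_{n-1},\qquad L=\lcm(m,d).$$
Thus $m$ is the Milnor number of the transpose of $p_a$, $d=m+m'$, and $m'\le m$. Aramaki and Takahashi \cite{AT} (see also \cite{HO}) found a full exceptional collection $AT(a)=(E,\tau E,\ldots,\tau^{m-1}E)$ in $\MF(p_a)$, where $\tau$ is a grading shift.

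\subsection{The recursion and the main result}

Polishchuk and Varolgunes \cite{PV} introduced the following operation $\RR$ on full exceptional collections. One extends the collection to a helix, takes $N$ consecutive terms, discards the morphisms going from right to left, and passes to the right dual collection. Write $\CC_N(a)$ for the triangulated category generated by the output when the input is $AT(a)$. Their main theorem \cite[Sec.\ 3.6]{PV} says that for $N=bd-m$, $b\ge 2$, the output is $AT(a_1,\ldots,a_n,b)$ up to shifts. In particular,
\begin{equation}\label{PV-eq}
\CC_{bd-m}(a)\simeq \MF(p_{(a_1,\ldots,a_n,b)}).
\end{equation}

The recursion makes sense for every $N$. So one can ask for the exact range of $N$ in which it produces a category of matrix factorizations or, more generally, a fractional Calabi--Yau category. Our main result shows that for $N\ge L$ there is very little room beyond \eqref{PV-eq} and Thom--Sebastiani sums.

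\begin{thm}\label{main-thm}
Let $N\ge L$.

\noindent (i) If $d\mid N+m$ or $m\mid N$, then $\CC_N(a)\simeq\MF(w)$ for an invertible polynomial $w$.

\noindent (ii) Suppose that $\CC_N(a)$ is fractional Calabi--Yau, but $d\nmid N+m$ and $m\nmid N$. Let $e$ be the distance from $N+m$ to the nearest multiple of $d$. Then
\begin{equation}\label{exc-eq}
1<\frac{m}{\gcd(m,N)}\le \gcd(e,d)\le e<m'.
\end{equation}
If $n$ is even, then also $e\ge a_1$.
\end{thm}

Part (i) consists of \eqref{PV-eq} and an easy observation; the new content is (ii). The conditions \eqref{exc-eq} are satisfied by fewer than $m'^3$ residue classes of $N$ modulo $L$. This bound does not involve $a_n$, whereas $L\ge md/m'$ grows quadratically with $a_n$. Often no class is left.

\begin{cor}\label{main-cor}
Assume that $n\le 2$, or that $m$ has no prime factor smaller than $m'$ (for example, that $m$ is prime). Then for $N\ge L$ the following are equivalent:
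\begin{enumerate}
\item $\CC_N(a)$ is fractional Calabi--Yau;
\item $\CC_N(a)\simeq\MF(w)$ for some invertible polynomial $w$;
\item $d\mid N+m$ or $m\mid N$.
\end{enumerate}
\end{cor}

The hypothesis holds for infinitely many chains of every length. Indeed, if $a_i$ is coprime to $m_{i-1}$ for $i<n$, then $\gcd(d_{n-1},m')=1$ by induction. So $m=a_nd_{n-1}-m'$ has no prime factor below $m'$ for all $a_n$ in some arithmetic progression.

The threshold $N\ge L$ cannot be replaced by $N\ge L-1$ (Remark \ref{sharp-rmk}). For $n=1$ the categories $\CC_N(a)$ are derived categories of Nakayama algebras, and derived equivalences among these were found in \cite{HaSe}, \cite{La}, \cite{LMR}, \cite{Ue}. Some of them give further fractional Calabi--Yau outputs below the threshold, a range which we do not study.

We expect the remaining hypothesis to be unnecessary, but we have not been able to remove it.

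\begin{conj}
The conclusion of Corollary \ref{main-cor} holds for every $a$.
\end{conj}

\subsection{An obstruction for arbitrary exceptional collections}\label{gen-sec}

The main step does not use matrix factorizations. In this subsection $\CC$ is any proper pretriangulated dg-category over $\C$ with a full exceptional collection of length $m$. We assume that $\CC$ is not a sum of two nonzero orthogonal subcategories, and that its Serre functor $\Se$ satisfies $\Se^h\simeq[q]$ at the level of dg-bimodules, for some $h>0$. Set $L=hm$. Fix an integer $s$, put $\sigma=\Se[-s]$, and normalize the helix $(E_i)_{i\in\Z}$ by $\sigma E_i\simeq E_{i-m}$. Let $\CC_N$ be the output of $\RR$ for the segment $E_0,\ldots,E_{N-1}$.

View $K=\Z[t^{\pm1}]$ as a free module of rank $m$ over $\Z[z^{\pm1}]$, where $z=t^m$. Define
$$\pi:K\to K_0(\CC),\qquad t^i\mapsto [E_i].$$
It is bijective on the span of any $m$ consecutive powers of $t$, and $\pi z^{-1}=\sigma\pi$. Hence there is a unique $\Z[z^{\pm1}]$-linear automorphism $B_N$ of $K$ which satisfies $\pi B_N=\pi$ and sends the span of $t^{-m},\ldots,t^{-1}$ to the span of $t^N,\ldots,t^{N+m-1}$. It is an analogue of the Burau matrix of a braid.

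\begin{thm}\label{gen-thm}
Suppose that $N\ge L$ and that $\CC_N$ is fractional Calabi--Yau. Then

\noindent (i) $B_N^l=z^p$ for some positive integers $l,p$ with $l(N+m)=pm$;

\noindent (ii) $\gcd(N+m,L)\ge m$.
\end{thm}

Note that (i) concerns an $m\times m$ matrix over Laurent polynomials, rather than the $N\times N$ Coxeter matrix of $\CC_N$. The proof uses the Serre functor itself and not only its action on $K_0(\CC_N)$.

\subsection{More details on the proof}

We repeat a helix segment of length $N+m$ periodically. This gives a directed category $R$ with a central element $\eta$, a variant of an algebra used by Seidel \cite{Se}. Modulo perfect complexes, the Serre functor of $\CC_N$ becomes the Nakayama functor of $R/\eta$, up to a shift. This step follows ideas of Happel \cite{Ha} and Orlov \cite{Or}; see also \cite{CDIM}, where the fractional Calabi--Yau property is related to periodicity of trivial extensions.

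An isomorphism modulo perfect complexes does not in general lift to $R$. The key point is that here it does, up to a translation, once $N\ge L$. The periodicity of $\Se$ then provides a second natural transformation, of smaller weight than $\eta$. Tensoring with its cone unrolls a simple module into an infinite direct sum, and we compare summands. The model for this is the theory of resolutions over a hypersurface due to Shamash \cite{Sh} and Eisenbud \cite{Ei}.

For chains, $B_N$ is a product of powers of two companion matrices, and it remains to examine the traces of its powers.

\subsection*{Structure of the paper}
Section \ref{s-model} contains the proof of Theorem \ref{gen-thm}. In Section \ref{s-chain} we specialize to chain polynomials and deduce Theorem \ref{main-thm} and Corollary \ref{main-cor}.

\section{A periodic model for the recursion}\label{s-model}

We keep the notation of Section \ref{gen-sec}, assume $N\ge L$, and set $D=N+m$. Modules are right dg-modules, tensor products are derived, and $[*]$ denotes an unspecified shift. We identify a bimodule with the functor of tensoring with it.

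\subsection{The periodic directed category}

Define $F_i\in\CC$ by $F_i=E_i$ for $-m\le i<N$ and $F_{i+D}=F_i$. Call an interval of $m$ consecutive integers {\it full} if it lies in one of the periods $[-m,N)+lD$. The objects $F_i$ indexed by a full interval form a full exceptional collection in $\CC$.

Let $\wt R$ be the dg-category with object set $\Z$ and $\wt R(i,j)=\hom_\CC(F_i,F_j)$. Let $R\subset\wt R$ be its directed subcategory: $R(i,j)=\wt R(i,j)$ for $i<j$, $R(i,i)=\C$, and $R(i,j)=0$ for $i>j$. We call $M(i)$ the {\it weight} $i$ part of an $R$-module $M$. The {\it support} of $M$ is the set of weights in which it is not acyclic. The weights $<j$ form a submodule $M_{<j}$. We use the following notation.
\begin{itemize}
\item $P_j=R(-,j)$, and $\kk_j$ is the simple module of weight $j$.
\item $\TT$ is the derived category of modules with finite-dimensional total cohomology.
\item $\beta$ is the translation by $D$, so that $\beta P_j=P_{j+D}$.
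\item $\pi:\perf R\to\CC$ is the functor with $\pi P_j=F_j$.
\item For $Y\in\CC$, $\un Y$ is the module $i\mapsto\hom(F_i,Y)$.
\end{itemize}
For a perfect module $M$ we have a natural map $M\to M\otimes_R\wt R\simeq\un{\pi M}$. If $M\in\lan P_j\mid j\ge b\ran$, this map is a quasi-isomorphism in weights $<b$.

\begin{lem}\label{simple-lem}
Let $I$ be a full interval and let $j\ge\max I$. Then for every $Y\in\CC$,
$$\un Y_{\le j}\in\lan P_i\mid \min I\le i\le j\ran.$$
If $j>\max I$, then $\kk_j$ also lies in this subcategory. The category $\TT$ consists exactly of the perfect modules annihilated by $\pi$.
\end{lem}

\begin{proof}
Set $c=\max I$. For $i\in I$ we have $(\un{F_i})_{\le c}\simeq P_i$, because the collection indexed by $I$ is exceptional. Since this collection is full, the first claim follows for $j=c$.

For $j>c$, the module $P_j/(\un{F_j})_{\le c}$ is supported in $(c,j]$ and equals $\C$ in weight $j$. Induction on $j$ gives the claim about $\kk_j$, and then the claim about $\un Y_{\le j}$. In particular, objects of $\TT$ are perfect.

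Finally, a perfect module $M$ lies in $\TT$ if and only if it is acyclic in all weights $i\ll 0$. In such weights $M$ agrees with $\un{\pi M}$, and the corresponding $F_i$ generate $\CC$.
\end{proof}

It follows that
\begin{equation}\label{hom-eq}
\Hom^*(\kk_i,\kk_j)=0\ \text{ for } j>i,\qquad \Hom^*(\kk_i,\kk_j)=0\ \text{ for } 0\le i<N,\ j<i-m.
\end{equation}

The bimodule $\wt R^\vee(i,j)=\wt R(j,i)^\vee$ represents $\Se$. Let $\Omega\subset\wt R^\vee[-s]$ be the $R$-subbimodule given by the components with $i<j$. It commutes with $\beta$, and
$$\Omega P_j\simeq(\un{\sigma F_j})_{<j}.$$
The quotient $\wt R^\vee[-s]/\Omega$ is quasi-isomorphic to $R^\vee[-s]$.

\begin{lem}\label{Omega-lem}
(i) If a full interval $I$ lies below $b$, then $\Omega$ maps $\lan P_j\mid j\ge b\ran$ into $\lan P_j\mid j\ge\min I\ran$.

\noindent (ii) One has $\Omega\otimes_R\wt R\simeq\wt R^\vee[-s]$, so that $\pi\Omega\simeq\sigma\pi$.

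\noindent (iii) The functor $\Omega$ preserves $\TT$ and is fully faithful on it.

\noindent (iv) For $0\le i<N$ one has $\Omega P_i\simeq P_{i-m}$ and $\Omega\kk_i\simeq\kk_{i-m}[*]$.
\end{lem}

\begin{proof}
Part (i) follows from Lemma \ref{simple-lem}. The map $\Omega P_j\to\un{\sigma F_j}$ is a quasi-isomorphism in weights $<j$, so $\pi\Omega P_j\to\sigma F_j$ is an isomorphism. This gives (ii).

By (i), (ii) and Lemma \ref{simple-lem}, $\Omega$ preserves $\TT$. For $M\in\TT$ the middle term of the triangle
$$\Omega M\to\un{\sigma\pi M}\to M\otimes_RR^\vee[-s]$$
vanishes, so $\Omega M[s+1]\simeq M\otimes_RR^\vee$. As $M$ is perfect, this gives a functorial isomorphism
\begin{equation}\label{Serre-eq}
\Hom(M',\Omega M[s+1])\simeq\Hom(M,M')^\vee
\end{equation}
for $M'\in\perf R$. Applying it twice, we see that $\Omega$ is fully faithful on $\TT$.

For (iv), note that $[i-m,i)$ is full. Hence $\Omega P_i\simeq(\un{E_{i-m}})_{<i}\simeq P_{i-m}$. By \eqref{Serre-eq}, it remains to compute $\Hom^*(\kk_i,P_j)$. Use the triangle $M\to P_i\to\kk_i$, where $M=(\un{F_i})_{<i}$ lies in $\lan P_{i-m},\ldots,P_{i-1}\ran$ and $\pi M\simeq F_i$.

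For $j<i-m$ there are no morphisms from $M$ or $P_i$ to $P_j$. For $j\ge i-m$ we have $\Hom^*(M,P_j)=\Hom^*(F_i,F_j)$. The space $\Hom^*(P_i,P_j)$ equals $\Hom^*(F_i,F_j)$ for $j>i-m$ and vanishes for $j=i-m$. Since $\Hom^*(E_i,E_{i-m})$ is one-dimensional by Serre duality, $\Hom^*(\kk_i,P_j)$ is one-dimensional for $j=i-m$ and zero otherwise.
\end{proof}

\begin{lem}\label{band-lem}
There is a morphism of bimodules $Z:\Omega^h[*]\to R$ whose cone is quasi-isomorphic to a bimodule $\KK$ with $\KK(i,j)=0$ unless $j-D<i\le j$.
\end{lem}

\begin{proof}
Lemma \ref{Omega-lem}(ii) and the isomorphism $\Se^h\simeq[q]$ give a morphism
$$\Omega^h\to\Omega^h\otimes_R\wt R\simeq\wt R[*].$$
Represent it by a chain map from the bar resolution of $\Omega^h$. This resolution vanishes for $i\ge j$, so the map lands in $R[*]$. This defines $Z$, and its cone vanishes for $i>j$.

The interval $[j-D+1,j)$ has $D-1\ge hm+m-1$ elements and meets at most two periods. Therefore it contains $h$ disjoint full intervals. By Lemma \ref{Omega-lem}(i), $\Omega^hP_j\in\lan P_i\mid i>j-D\ran$. So $\Omega^hP_j\to\un{\pi\Omega^hP_j}$ is a quasi-isomorphism in weights $\le j-D$. Thus the components of the cone with $i\le j-D$ form an acyclic subbimodule, and we let $\KK$ be the quotient by it.
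\end{proof}

\subsection{The Serre functor of $\CC_N$}

The identity maps $F_{j-D}\to F_j$ form a central element $\eta$ of $R$, of weight $D$, and multiplication by $\eta$ is injective. Set $\ov R=R/\eta R$. Then $\ov R(i,j)=R(i,j)$ for $0\le j-i<D$, and $\ov R(i,j)$ is acyclic otherwise. Let $f^*$ and $f_*$ be induction and restriction along $R\to\ov R$.

The Koszul resolution of $\ov R$ gives, for each $\ov R$-module $X$, a triangle
\begin{equation}\label{Eis-eq}
f^*f_*X\to X\to\beta^{-1}X[2].
\end{equation}

The $\ov R$-bimodule $\ov\Omega=\Omega/\eta\Omega$ is quasi-isomorphic to $\Omega\otimes_R\ov R$ and to $\ov R\otimes_R\Omega$. Hence $\ov\Omega f^*\simeq f^*\Omega$ and $f_*\ov\Omega\simeq\Omega f_*$. Its components are $\wt R(j,i)^\vee[-s]$ for $j-D\le i<j$, so that
$$\nu:=\beta\,\ov\Omega[s]\simeq\ov R^\vee.$$
Thus the Nakayama functor $\nu$ preserves perfect $\ov R$-modules, and $f_*\nu\simeq\beta\Omega f_*[s]$.

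Let $R_N\subset\ov R$ be the full subcategory on $[0,N)$. By definition $\CC_N=\perf R_N$, and its Serre functor $\Se_N$ is given by the bimodule $R_N^\vee$. We regard objects of $\CC_N$ as $\ov R$-modules via extension by zero.

\begin{lem}\label{stable-lem}
For $X\in\CC_N$ there is a triangle $\Se_NX\to P\to\nu X$ with $P$ perfect over $\ov R$.
\end{lem}

\begin{proof}
The module $\wt X=X\otimes_{R_N}\ov R$ is perfect. It is supported in weights $<N$ and restricts to $X$ on $[0,N)$. So we have a triangle $X'\to\wt X\to X$ with $X'$ supported in negative weights. Apply $\nu$ to it.

By Lemma \ref{Omega-lem}(iv), $\nu\kk_i\simeq\kk_{i+N}[*]$ for $0\le i<N$. Hence $\nu X$ is supported in weights $\ge N$.

Next, $\ov R(j,i)$ is acyclic whenever $j<0$ and $i\ge N$. Indeed, if $i-j<D$, then $-m\le i-D<j<0$, and $\Hom^*(E_j,E_{i-D})=0$. Since $X'$ has a resolution by the modules $\ov R(-,j)$ with $j<0$, it follows that $\nu X'$ is supported in weights $<N$.

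Consequently, $\nu X'\simeq(\nu\wt X)_{<N}$. But $\nu\wt X=X\otimes_{R_N}\ov R^\vee$ vanishes in negative weights and restricts to $\Se_NX$ on $[0,N)$. So $\nu X'\simeq\Se_NX$, and we take $P=\nu\wt X$.
\end{proof}

\subsection{Unrolling}

By Lemma \ref{band-lem}, $\eta$ acts on $\KK$ by zero on both sides. So we can define a functor from $\ov R$-modules to $R$-modules by
$$U(X)=X\otimes_{\ov R}\KK.$$
We have $U(f^*M)\simeq\operatorname{Cone}(Z:\Omega^hM[*]\to M)$. In particular, $U$ sends perfect modules to $\TT$.

\begin{lem}\label{split-lem}
Let $L-m\le i<L$, $p\ge 0$ and $c\in\Z$. Let $X$ be an $\ov R$-module with $f_*X\simeq\beta^c\Omega^p\kk_i[*]$. Then
$$U(X)\simeq\bigoplus_{l\ge 0}\Bigl(\beta^{c-l}\Omega^p\kk_i[*]\oplus\beta^{c-l}\Omega^{p+h}\kk_i[*]\Bigr).$$
\end{lem}

\begin{proof}
Since $N\ge L$, the indices $i,i-m,\ldots,i-L+m$ lie in $[0,N)$. So $\Omega^h\kk_i\simeq\kk_{i-L}[*]$ by Lemma \ref{Omega-lem}(iv). Up to shifts, the sequence
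$$\kk_i,\quad\Omega^h\kk_i,\quad\beta^{-1}\kk_i,\quad\beta^{-1}\Omega^h\kk_i,\quad\beta^{-2}\kk_i,\quad\ldots$$
consists of simple modules, and their weights strictly decrease because $0<L<D$. By \eqref{hom-eq}, there are no morphisms of any degree from a later term to an earlier one. The same is true after applying the fully faithful functor $\beta^c\Omega^p$.

Put $X_l=\beta^{-l}X[2l]$. The triangles \eqref{Eis-eq} give maps $X=X_0\to X_1\to\ldots$. Let $U_l$ be the fiber of $U(X)\to U(X_l)$. Then $U_0=0$, and we have triangles
$$U_l\to U_{l+1}\to U(f^*f_*X_l)\to U_l[1].$$
The third term is the cone of $Z:\Omega^hf_*X_l[*]\to f_*X_l$. By the vanishing above, both this map and the connecting map to $U_l[1]$ are zero. So $U_l$ is the sum of the first $l$ terms of the stated decomposition, and the maps $U_l\to U_{l+1}$ are the inclusions.

In any fixed weight, $U(X_l)$ is acyclic for $l\gg0$. Hence $U(X)$ is the homotopy colimit of the $U_l$.
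\end{proof}

\begin{prop}\label{lift-prop}
If $\CC_N$ is fractional Calabi--Yau, then there are integers $p>0$ and $l$ such that
$$\Omega^p\kk_i\simeq\beta^{-l}\kk_i[*]\qquad\text{for all } i\in[L-m,L).$$
\end{prop}

\begin{proof}
Fix $i$, and choose $r>0$ with $\Se_N^r\kk_i\simeq\kk_i[*]$. Consider the Verdier quotient of the category of $\ov R$-modules with finite-dimensional cohomology by the perfect ones. The functor $\nu$ descends to it, and by Lemma \ref{stable-lem} the objects $\nu^r\kk_i$ and $\kk_i[*]$ become isomorphic there. So there is a diagram
$$\kk_i[*]\leftarrow X\to\nu^r\kk_i$$
in which both arrows have perfect cones. After applying $U$, both cones lie in $\TT$.

For $c\gg0$, the module $Y=\beta^{-c}\kk_i$ has no morphisms to or from these two cones, since all objects of $\TT$ are perfect and have finite support. Hence both arrows in
$$U(\kk_i)[*]\leftarrow U(X)\to U(\nu^r\kk_i)$$
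induce isomorphisms on $\Hom^*(Y,-)$ and on $\Hom^*(-,Y)$. By Lemma \ref{split-lem}, a shift of $Y$ is a retract of $U(\kk_i)$. So a shift of $Y$ is also a retract of $U(\nu^r\kk_i)$.

Now $f_*\nu^r\kk_i\simeq\beta^r\Omega^r\kk_i[*]$, so Lemma \ref{split-lem} also decomposes $U(\nu^r\kk_i)$. The module $Y$ is compact, and both $Y$ and all the summands have endomorphism ring $\C$. Therefore a shift of $Y$ is isomorphic to one of the summands. This gives $\Omega^p\kk_i\simeq\beta^{-l_i}\kk_i[*]$ with $p\in\{r,r+h\}$.

Passing to multiples, we can assume that $p$ is the same for all $i\in[L-m,L)$. Suppose $\Hom^*(\kk_i,\kk_j)\neq0$ for two such indices. Applying $\Omega^p$, we get $\Hom^*(\kk_i,\kk_{j+(l_i-l_j)D})\neq0$. By \eqref{hom-eq}, $|l_i-l_j|D<2m\le D$, so $l_i=l_j$. These $m$ simple modules generate the category of modules supported on the full interval $[L-m,L)$, which is equivalent to $\CC$. Since $\CC$ is indecomposable, all the $l_i$ are equal.
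\end{proof}

\subsection{Proof of Theorem \ref{gen-thm}}

Write $B=B_N$. The group $K_0(\perf R)$ is free on the classes $[P_j]$. Define
$$\psi:K_0(\perf R)\to K,\qquad [P_{i+lD}]\mapsto B^lt^i\quad(-m\le i<N).$$
Then $\psi\beta=B\psi$ and $\pi\psi=\pi$.

We claim that $\psi\Omega=z^{-1}\psi$. It suffices to check this on $[P_j]$ for $0\le j<D$. For $j<N$ it is Lemma \ref{Omega-lem}(iv). Let $N\le j<D$. For $N\le i<j$ we have $\Hom^*(F_i,\Se F_j)=\Hom^*(F_j,F_i)^\vee=0$. Hence
$$\Omega P_j\simeq(\un{\sigma F_j})_{<N}\in\lan P_{N-m},\ldots,P_{N-1}\ran.$$
So $\psi[\Omega P_j]$ and $z^{-1}\psi[P_j]=z^{-1}Bt^{j-D}$ both lie in the span of $t^{N-m},\ldots,t^{N-1}$. Both have image $[\sigma F_j]$ under $\pi$, so they are equal.

For $i\in[L-m,L)$, the element $\psi[\kk_i]$ is $t^i$ plus lower terms. Hence these $m$ elements are linearly independent over $\Z[z^{\pm1}]$. By Proposition \ref{lift-prop}, $B^l$ acts on each of them as $\pm z^p$. Doubling $l$ and $p$, we get $B^l=z^p$. By its definition, $B$ is the product of multiplication by $t^D$ and a matrix in $GL_m(\Z)$. So $\det B=\pm z^D$, and $lD=pm$. This proves (i).

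For (ii), write $g=\gcd(D,L)=uD-vL$. Since $\pi z^h=\pm\pi$, one of the two operators $B'=\pm B^uz^{-vh}$ satisfies $\pi B'=\pi$. By (i), every eigenvalue of $B'$ is a root of unity times $z^{g/m}$. So $\det(1-B')$ is a polynomial in $z$ of degree $g$ with constant term $1$. Hence the cokernel of $1-B'$ on $K\otimes\Q$ has dimension $g$. It surjects onto $K_0(\CC)\otimes\Q$, which has dimension $m$. \qed

\section{Computation for chain polynomials}\label{s-chain}

\subsection{Companion matrices}

Let $\CC=\MF(p_a)$ and $E_i=\tau^iE$. Define
$$\chi_n(t)=\prod_{i=0}^n(1-t^{d_i})^{(-1)^{n-i}}.$$
This is a polynomial of degree $m$ with constant term $1$. It is palindromic up to sign, and $\chi_n\chi_{n-1}=1-t^d$. We use the following facts from \cite{AT}, in the form given in \cite[Sec.\ 3.3]{PV}; for the Serre functor at the dg-level see \cite{FK}.
\begin{itemize}
\item $\tau^d$ is an even shift, and $\Se\simeq\tau^{-m}[s]$ for some $s$.
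\item For $0\le i<d$, the Euler characteristic $\lan E_0,E_i\ran$ of $\Hom^*(E_0,E_i)$ is the coefficient of $t^i$ in $\chi_{n-1}$. This is read off from the monomial basis of the $\operatorname{Ext}$-algebra.
\end{itemize}
Consequently, $\sum_{i\ge0}\lan E_0,E_i\ran t^i=1/\chi_n(t)$. In particular, $\lan E_0,E_1\ran=\pm1$, so $\CC$ is indecomposable. Thus Theorem \ref{gen-thm} applies with $L=\lcm(m,d)$.

By the palindromic property, $\lan E_i,\pi(\chi_n)\ran=0$ for all $i\le0$. So $\pi(\chi_n)=0$, and $\pi$ identifies $K_0(\CC)$ with $\Z[t^{\pm1}]/(\chi_n)$.

Let $A$ be the matrix of multiplication by $t$ on $\Z[t^{\pm1}]/(\chi_n)$, and let $T$ be its matrix on the $\Z[z^{\pm1}]$-module $K$. Both are taken in the basis $1,t,\ldots,t^{m-1}$, so they are the companion matrices of $\chi_n$ and of $t^m-z$. With $D=N+m$, we have
$$B_N=T^DA^{-D},\qquad A^d=1.$$
The product formula for $\chi_n$ shows that for every integer $u$,
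\begin{equation}\label{trace-eq}
\tr A^u=\sum_{i\,:\,d_i\mid u}(-1)^{n-i}d_i=\pm m_{i(u)}\neq0,
\end{equation}
where $i(u)$ is the largest $i$ with $d_i\mid u$.

In the next two lemmas we assume that $m\nmid D$ and that the conclusion of Theorem \ref{gen-thm}(i) holds. The latter implies that for all integers $l$,
\begin{equation}\label{mono-eq}
\tr B_N^l\ \text{ is a scalar multiple of }\ z^{lD/m}.
\end{equation}
As before, $e$ is the distance from $D$ to the nearest multiple of $d$.

\subsection{Two trace computations}

\begin{lem}\label{first-lem}
One has $e<m'$.
\end{lem}

\begin{proof}
Write $D=km+j$ with $0<j<m$. Let $c_r(u)$, $0\le r<m$, be the diagonal entries of $A^u$. We have $T^{-D}t^r=z^{-k}t^{r-j}$ for $r\ge j$, and $T^{-D}t^r=z^{-k-1}t^{r-j+m}$ for $r<j$. Hence
$$\tr B_N^{-1}=z^{-k}\sum_{r\ge j}c_r(km)+z^{-k-1}\sum_{r<j}c_r((k+1)m).$$
Since $D/m$ is not an integer, both sums vanish by \eqref{mono-eq}. In particular, neither $km$ nor $(k+1)m$ is divisible by $d$. By \eqref{trace-eq}, there exist $r_1<j\le r_2$ with $c_{r_1}(km)\ne0$ and $c_{r_2}((k+1)m)\neq0$.

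Suppose $d\nmid u$ and the residue of $r+u$ modulo $d$ lies in $[0,m)$. Then $A^ut^r$ is a basis vector different from $t^r$, so $c_r(u)=0$. Therefore there are $b_1,b_2\in[1,m']$ with
$$r_1+km\equiv-b_1,\qquad r_2+(k+1)m\equiv-b_2\pmod d.$$
Since $-m\equiv m'$, it follows that $D$ is congruent modulo $d$ to each of the integers
$$j-r_1-b_1\in[1-m',\,j-1],\qquad j-r_2+m'-b_2\in[j-m+1,\,m'-1].$$
These differ by at most $\max(m-2,2m'-2)<d$. So they are equal, and their common value lies in $[1-m',m'-1]$.
\end{proof}

\begin{lem}\label{even-lem}
If $n$ is even and $e>0$, then $e\ge a_1$.
\end{lem}

\begin{proof}
Suppose $0<e<a_1$. Choose $J=\pm D$ with $J\equiv e\pmod d$. Then $Q=A^{-e}T^J$ is conjugate to $B_N^{\pm1}$. So $\tr Q^l$ is a scalar multiple of $z^{lJ/m}$.

Since $n$ is even, $\chi_n=(1-t)\Theta$, where $\Theta$ is a polynomial in $t^{a_1}$ of degree $m-1$ with constant term $1$. For $1\le b<a_1$ we have
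\begin{equation}\label{jump-eq}
t^{-b}\equiv\Theta-t^{-b}(\Theta-1)\pmod{\chi_n},
\end{equation}
and the right-hand side is a polynomial of degree $<m$.

We can now describe $Qt^r$. First replace $r$ by the residue of $r+J$ modulo $m$, which contributes the factor $z^{\lfloor(r+J)/m\rfloor}$. Then subtract $e$. If the result is a negative number $-b$, {\it jump} to one of the exponents $r'$ on the right of \eqref{jump-eq}, with the corresponding coefficient. Call $r'+b$ the size of the jump. The jump to $0$ has size $b$ and coefficient $+1$. All other jumps have size at least $a_1$.

Thus $\tr Q^l$ is a sum over closed paths of length $l$. A path whose jumps have total size $y$ contributes a multiple of $z^v$, where $vm=l(J-e)+y$. All paths with $y<a_1$ have coefficient $+1$, so their contributions cannot cancel. Hence every closed path with $y<a_1$ satisfies $y=le$.

Start at $r=0$. Until the first jump, the motion is the rotation by $J-e$ modulo $m$. So either the path returns to $0$ without jumping, or it reaches some $-b$ with $1\le b\le e$, and then we let it jump to $0$. In both cases we get a closed path with $y\le e$. This forces $l=1$ and $y=e$. Then $J=vm$, contradicting $m\nmid D$.
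\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main-thm}]
(i) If $N+m=bd$, then $b\ge2$ because $N\ge L\ge d$, and we apply \eqref{PV-eq}.

Suppose $N=cm$. We argue as in \cite{La}. The category $\MF(y^{c+1})$ has a full exceptional collection $G_0,\ldots,G_{c-1}$ with $\hom(G_u,G_v)\simeq\C$ for $u\le v$ and with nonzero compositions. The objects $E_i\boxtimes G_{\lfloor i/m\rfloor}$, $0\le i<N$, form a full exceptional collection in the tensor product of $\MF(p_a)$ and $\MF(y^{c+1})$. Its dg-endomorphism category is quasi-isomorphic to $R_N$. By the Thom--Sebastiani theorem for graded matrix factorizations \cite{BFK}, $\CC_N(a)\simeq\MF(p_a+y^{c+1})$.

(ii) Theorem \ref{gen-thm}(i) and Lemmas \ref{first-lem} and \ref{even-lem} give $0<e<m'$, and $e\ge a_1$ for even $n$. Theorem \ref{gen-thm}(ii) gives
$$m\le\gcd(D,L)\le\gcd(D,m)\gcd(D,d)=\gcd(N,m)\gcd(e,d).$$
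Together with $m\nmid N$, this proves \eqref{exc-eq}.
\end{proof}

The class of $N$ modulo $L$ is determined by $D$ modulo $d$ and by $N/m$ modulo $1$. Under \eqref{exc-eq}, there are fewer than $2m'$ possibilities for the former. The latter is a fraction with denominator less than $m'$, which leaves fewer than $m'^2/2$ possibilities. This gives the bound $m'^3$ stated in the introduction.

\begin{proof}[Proof of Corollary \ref{main-cor}]
We have (3)$\Rightarrow$(2)$\Rightarrow$(1), so it remains to exclude the situation of Theorem \ref{main-thm}(ii). For $n=1$ we have $m'=1$, which contradicts \eqref{exc-eq}. For $n=2$ we have $m'=a_1-1$, which contradicts $a_1\le e<m'$. In general, \eqref{exc-eq} produces a divisor of $m$ strictly between $1$ and $m'$.
\end{proof}

\begin{rmk}\label{sharp-rmk}
Here is an example showing that the threshold cannot be lowered. Take $a=(r)$ with $r\ge3$, so that $m=r-1$, $d=r$ and $L=r(r-1)$. By the theorem of Polishchuk and Varolgunes, $\CC_N(r)$ is generated by $N$ consecutive objects of $AT(r,b)$ for $b\gg0$. The $\operatorname{Ext}$-algebra of that collection is $\C[x_1]/(x_1^r)$, placed in degree zero. Hence $\CC_N(r)$ is the derived category of the path algebra of the linear quiver $A_N$ modulo paths of length $r$.

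The extended Happel--Seidel symmetry \cite{LMR} says that, for $N=(u-1)(v-1)\pm1$, the algebras with relations of lengths $u$ and $v$ are derived equivalent. Take $N=L-1$ and $(u,v)=(r,r+1)$. Using \eqref{PV-eq}, we obtain
$$\CC_{L-1}(r)\simeq\CC_{L-1}(r+1)\simeq\MF(p_{(r+1,r-1)}).$$
This category is fractional Calabi--Yau, although $m\nmid L-1$ and $d$ does not divide $L-1+m=r^2-2$.
\end{rmk}

\end{document}
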